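# Spherical splitting tessellations by relabelling Poisson circles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deuß, Hörrmann and Thäle determined the mean values, the capacity functional and the great-circle sections of the splitting tessellation of the 2-sphere, using martingales and spherical integral geometry. We derive all these results from one elementary observation. When the cells are fed by independent Poisson streams of great circles, the assignment of streams to cells does not affect the law of the process, even if it depends on the incoming circle. Three choices of assignment give the three groups of results.

## 1. The theorem

Let $G$ be the space of great circles of the unit sphere $\mathbb S^2$, with uniform probability measure $\tau$. Let $A$ be the equator, and write $[D]$ for the set of circles meeting a set $D$. A circle *cuts* a spherically convex polygon if it meets its interior.

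The splitting process $(Y_t)_{t\ge0}$ of [1] starts with the two hemispheres bounded by $A$. It is the Markov jump process in which each current cell $p$ is split in two by the circle $g$ at rate

$$\mathbf 1\{g\text{ cuts }p\}\,\tau(dg). \tag{1}$$

(The circles that meet $p$ without cutting it form a null set.) We identify a tessellation with the union of its cell boundaries.

We consider five classes of objects of $Y_t$.

- $\mathbf Z$: the cells.
- $\mathbf M$: the maximal segments, that is, the arcs $p\cap g$ drawn at the splits.
- $\mathbf V$: the vertices, which are the endpoints of these arcs.
- $\mathbf E$: the edges, the arcs into which the vertices divide $Y_t$. There are none before the first split.
- $\mathbf S$: the sides of the cells, listed separately for each cell. An unsplit hemisphere has the single side $A$.

For a class $\mathbf X$, let $\lambda_{\mathbf X}$ be the expected number of its objects. For a class of arcs, let $L_{\mathbf X}$ be their expected total length.

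The Palm mean of a rotation-invariant quantity, or its mean for the *typical* object of $\mathbf X$, is its expected sum over $\mathbf X$ divided by $\lambda_{\mathbf X}$. Thus the typical arc has mean length $\ell_{\mathbf X}=L_{\mathbf X}/\lambda_{\mathbf X}$. The typical cell has mean area $a_{\mathbf Z}=4\pi/\lambda_{\mathbf Z}$ and mean perimeter $\ell_{\partial\mathbf Z}=L_{\mathbf S}/\lambda_{\mathbf Z}$.

Two objects are *adjacent* if one contains the other. Let $I_{\mathbf{XY}}=I_{\mathbf{YX}}$ count the adjacent pairs in $\mathbf X\times\mathbf Y$. The mean number of objects of $\mathbf Y$ adjacent to the typical object of $\mathbf X$ is $\mu_{\mathbf{XY}}=\mathbb E I_{\mathbf{XY}}/\lambda_{\mathbf X}$.

Finally, put $u_t(C)=\mathbb P(Y_t\cap C=\emptyset)$, so that $1-u_t$ is the capacity functional. Write $\operatorname{conv}$ for the spherical convex hull. Let $[D|D']$ be the set of circles that *separate* $D$ and $D'$, meaning that the two sets lie in opposite open hemispheres of the circle.

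The following statement comprises all six main theorems of [1], Theorems 3.1–3.6.

**Theorem.** *Let $t\ge0$, $q=t^2+2t$ and $r=2q+e^{-t}$.*

**(a) Totals.**

$$L_{\mathbf M}=2\pi t,\qquad L_{\mathbf E}=2\pi(1+t-e^{-2t}),\qquad L_{\mathbf S}=4\pi(1+t),$$

$$\lambda_{\mathbf Z}=q+2,\qquad \lambda_{\mathbf E}=3q,\qquad \lambda_{\mathbf V}=2q,\qquad \lambda_{\mathbf S}=2r,\qquad \lambda_{\mathbf M}=q.$$

**(b) Typical objects.** *For $t>0$,*

$$a_{\mathbf Z}=\frac{4\pi}{q+2},\quad \ell_{\partial\mathbf Z}=\frac{4\pi(1+t)}{q+2},\quad \ell_{\mathbf E}=\frac{2\pi(1+t-e^{-2t})}{3q},\quad \ell_{\mathbf S}=\frac{2\pi(1+t)}{r},\quad \ell_{\mathbf M}=\frac{2\pi}{t+2}.$$

**(c) Adjacencies.** *For $t>0$, the values $\mu_{\mathbf{XY}}$ are as follows. As in [1], nothing is asserted at a dash.*

| | $\mathbf X=\mathbf Z$ | $\mathbf X=\mathbf E$ | $\mathbf X=\mathbf V$ | $\mathbf X=\mathbf S$ | $\mathbf X=\mathbf M$ |
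|---|---|---|---|---|---|
| $\mathbf Y=\mathbf Z$ | $1$ | $2$ | $3$ | – | – |
| $\mathbf Y=\mathbf E$ | $\frac{6q}{q+2}$ | $1$ | $3$ | $\frac{3q}{r}$ | $\frac{3t+2}{t+2}$ |
| $\mathbf Y=\mathbf V$ | $\frac{6q}{q+2}$ | $2$ | $1$ | $\frac{5q}{r}$ | $\frac{4(t+1)}{t+2}$ |
| $\mathbf Y=\mathbf S$ | – | $2$ | $5$ | – | $\frac{4(t+1)}{t+2}$ |
| $\mathbf Y=\mathbf M$ | – | $\frac{3t+2}{3(t+2)}$ | $\frac{2(t+1)}{t+2}$ | $\frac{2t(t+1)}{r}$ | $1$ |

**(d) Capacity functional.** *Let $C_1,\dots,C_m$ be disjoint, nonempty, closed, connected sets in the same open hemisphere bounded by $A$. Let $C$ be their union, and put $C_J=\bigcup_{j\in J}C_j$. If $m=1$, then $u_t(C)=e^{-t\tau[C]}$. In general,*

$$u_t(C)=e^{-t\tau[\operatorname{conv}C]}+\sum_{\{J,J^c\}}\tau[C_J|C_{J^c}]\int_0^t e^{-s\tau[\operatorname{conv}C]}\,u_{t-s}(C_J)\,u_{t-s}(C_{J^c})\,ds, \tag{2}$$

*where the sum is over the unordered partitions of $\{1,\dots,m\}$ into two nonempty sets.*

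**(e) Sections.** *Fix a great circle $h\ne A$, and let $H_1,H_2$ be the two open half-circles forming $h\setminus A$. Then $Y_t\cap H_1$ and $Y_t\cap H_2$ are independent Poisson processes. The intensity measure of $Y_t\cap H_j$ is $t$ times the uniform probability measure on $H_j$.*

Our definition of $[D|D']$ is the one stated in words in [1] and used in its proofs. The displayed formula accompanying it there agrees with it when $D$ and $D'$ are connected, but not in general.

## 2. Previous work and what is new

The proof in [1] rests on martingales attached to the generator of the process. They are used four times:

- for the total length, together with the spherical Crofton formula;
- for the number of cells;
- for the number of vertices on the equator;
- to obtain an integral equation for $u_t$.

Part (e) is then deduced by solving (2) inductively for unions of arcs and invoking the characterization of Poisson processes by void probabilities.

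Hug and Thäle [2] treat all dimensions and general directional distributions. They compute mean values by martingales and integral geometry, and the capacity functional by martingales and the explicit path distribution. They also relate the cell intensity measure to that of a Poisson great hypersphere tessellation. Their recent paper [3] obtains length and incidence distributions of maximal segments, using a Mecke-type formula for the incidences. Both papers go well beyond the theorem above.

Several ideas below are known.

- Giving each cell its own sequence of random hyperplanes, and rejecting those that miss it, goes back to the Euclidean construction of Nagel and Weiß [4]. Constructions that select a Poisson stream for each cell appear in [5] and [3, §3.2].
- In Euclidean space, the cell containing a given point is known to evolve as a Poisson cell ([4]; see also [6]). Versions of identity (4) below are in [7] and [2, §7].
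- The recursion (2) comes from conditioning on the first separation, as in [4] and [1]. The final incidence count is essentially that of [1].

**What is new** is the proof. Its main device, which to my knowledge has not been used for this model, is to let the assignment of streams to cells depend on the incoming circle. Part (e) then becomes a pathwise identity that does not require (d). The same lemma supplies the independence and consistency needed for (2). It also reduces (a)–(c) to counting in an arrangement of full great circles.

No martingale, Crofton formula, uniqueness argument for an integral equation, or void-probability characterization is needed, and no result of [1]–[7] is assumed. We use only three textbook facts about Poisson processes (see [8, 9]):

1. Restrictions and measurable images of Poisson processes are Poisson, with the restricted or image intensity.
2. For intensity $ds\,\rho(dz)$ on $s>0$, with $\rho$ of finite mass $c>0$, the first point has law $e^{-cs}ds\,\rho(dz)$.
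3. A time-homogeneous Poisson process starts afresh after a stopping time, independently of its past.

## 3. The relabelling lemma

Let $\eta_1,\eta_2,\dots$ be independent Poisson processes on $(0,\infty)\times G$ with intensity $ds\,\tau(dg)$. We call them *streams*.

A *labelling* is a measurable rule that, given a tessellation $T$ refining $Y_0$ **and a circle $g$**, assigns distinct positive integers $i(T,g,p)$ to the cells $p$ of $T$. It defines a process started from $Y_0$:

> At a point $(s,g)$ of $\eta_i$, offer $g$ to the current cell whose label, for this $g$, is $i$. If there is such a cell and $g$ cuts it, split it. Otherwise do nothing.

**Lemma.** *For every labelling, this process is the splitting process.*

*Proof.* Regard the streams as one Poisson process of triples $(s,g,i)$. In state $T$, the triples that would cause a jump are those with $i=i(T,g,p)$ for some cell $p$ cut by $g$. For each $g$, the map $p\mapsto i(T,g,p)$ is injective. Replacing the label by its cell therefore turns these triples into a Poisson process of triples $(s,g,p)$ whose intensity, for each $p$, is

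$$\mathbf 1\{g\text{ cuts }p\}\,ds\,\tau(dg).$$

Its total rate is at most the number of cells. So it has a first point, and this point gives exactly the waiting time and the jump prescribed by (1).

After the jump the streams start afresh, and the argument repeats. After $k$ jumps the total rate is at most $k+2$. Since $\sum_k 1/(k+2)=\infty$, the jumps do not accumulate. ∎

In each application we reserve finitely many labels for particular cells, leaving a reserved label unused if no cell qualifies. The other cells get larger labels in a fixed measurable order, say the lexicographic order of their centroids.

The circles in the streams form a countable independent family, and each almost surely avoids any given point. Hence they are almost surely in *general position*, together with $A$ and any fixed circle $h\neq A$: all are distinct, and no three have a common point.

## 4. Sections: proof of (e)

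Almost every circle $g$ meets $H_j$ in a single point $x_j(g)$. Under $\tau$ this point is uniform on $H_j$, by invariance under rotations about the axis of $h$.

*For $j=1,2$, give label $j$ to the cell whose interior contains $x_j(g)$.*

These two cells are distinct, because they lie on opposite sides of $A$.

When a circle $g$ arrives, $x_j(g)$ lies on no earlier circle, by general position. It is therefore interior to a cell. If $g$ comes from $\eta_j$, it is offered to that cell, cuts it, and adds $x_j(g)$ to the tessellation. If $g$ comes from any other stream, it is not offered to that cell and adds no point of $H_j$. Thus, almost surely,

$$Y_t\cap H_j=\{x_j(g):(s,g)\in\eta_j,\ s\le t\}\qquad\text{for all }t\ge0\text{ and }j=1,2. \tag{3}$$

The right-hand sides are images of independent Poisson processes and have the stated intensities. ∎

## 5. The capacity functional: proof of (d)

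Choose points $x_j\in C_j$.

*Label each cell whose interior contains some of the $x_j$ by the least such $j$.*

Until $C$ is hit, each connected set $C_j$ lies in the interior of one cell. The cells therefore partition $\{1,\dots,m\}$ into *blocks*, and initially there is a single block. The cell of a block $J$ is offered exactly the circles of $\eta_{\min J}$. For such a circle $g$ there are three cases.

1. If $g$ misses $\operatorname{conv}C_J$, then $C_J$ lies on one side of $g$, and the block is unchanged.
2. If $g$ meets $C_J$, then $g$ cuts the cell, and $C_J$ is hit.
3. Otherwise each $C_j$ with $j\in J$ lies strictly on one side of $g$, and both sides occur. Then $g$ cuts the cell and splits $J$ into the two corresponding blocks.

These rules involve only the sets $C_j$ and the streams $\eta_j$ with $j\in J$. They do not involve the shape of the cell. Consequently, distinct blocks and their descendants evolve independently, and a block $J$ evolves just as if we had started with $C_J$ in place of $C$. In particular, if $J$ is formed at time $s\le t$, the conditional probability that $C_J$ is still not hit at time $t$ is $u_{t-s}(C_J)$.

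Now condition on the first point $(s,g)$ of $\eta_1$ with $g\in[\operatorname{conv}C]$. With probability $e^{-t\tau[\operatorname{conv}C]}$ there is no such point by time $t$, and $C$ is not hit. On $(0,t]\times[\operatorname{conv}C]$, the law of this first point is

$$e^{-s\tau[\operatorname{conv}C]}\,ds\,\tau(dg).$$

Case 2 contributes nothing to $u_t(C)$. Case 3 is the disjoint union of the events $g\in[C_J|C_{J^c}]$, on which the conditional probability that $C$ is not hit by time $t$ is $u_{t-s}(C_J)u_{t-s}(C_{J^c})$. This is (2).

If $m=1$, case 3 cannot occur. Hence $[\operatorname{conv}C]=[C]$ and $u_t(C)=e^{-t\tau[C]}$. ∎

## 6. Mean values: proof of (a)–(c)

### Comparison with full circles

Let $P_t$ be the tessellation formed by $A$ and the full circles of $\eta_1$ that arrive by time $t$. The number $N$ of these circles is Poisson with mean $t$. Fix $x\notin A$.

*Give label 1 to the cell whose interior contains $x$.*

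Only $\eta_1$ affects this cell. Each circle of $\eta_1$ replaces it by its intersection with that circle's hemisphere containing $x$. This is exactly how the cell of $x$ in $P_t$ is formed. So, writing $Z_x(T)$ for the cell of $T$ containing $x$, the cells $Z_x(Y_t)$ and $Z_x(P_t)$ have the same law.

For every tessellation $T$ and every measurable $f\ge0$,

$$\sum_{p\text{ cell of }T}f(p)=\int_{\mathbb S^2}\frac{f(Z_x(T))}{\operatorname{area}Z_x(T)}\,dx.$$

Taking expectations and using Tonelli's theorem gives

$$\mathbb E\sum_{p\text{ cell of }Y_t}f(p)=\mathbb E\sum_{p\text{ cell of }P_t}f(p). \tag{4}$$

### Three counts

In $Y_t$, let $K$ be the number of maximal segments, $\Lambda$ their total length, and $B$ the number of vertices on $A$.

Each maximal segment has two endpoints, lying on $A$ or on earlier maximal segments. By general position, no third circle passes through an endpoint. Every vertex is therefore a T-junction. It lies on three edges and in three cells, being a corner of two of these cells and an interior point of a side of the third.

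In $P_t$, the $k$th circle added to $A$ is divided by its predecessors into $2k$ arcs, each of which splits a cell. There are $2N$ crossings on $A$, and each is a corner of four cells. We obtain the following sums over cells.

| $f(p)$ | sum in $Y_t$ | sum in $P_t$ |
|---|---|---|
| $1$ | $2+K$ | $2+N(N+1)$ |
| perimeter of $p$ | $4\pi+2\Lambda$ | $4\pi+4\pi N$ |
| number of corners of $p$ on $A$ | $2B$ | $8N$ |

Since $\mathbb EN=t$ and $\mathbb E[N(N+1)]=q$, identity (4) yields

$$\mathbb EK=q,\qquad \mathbb E\Lambda=2\pi t,\qquad \mathbb EB=4t. \tag{5}$$

Let $U$ be the number of unsplit hemispheres. Each hemisphere is split at rate 1, so

$$\mathbb EU=2e^{-t},\qquad \mathbb P(K=0)=e^{-2t}. \tag{6}$$

### Totals and typical objects

There are $2K$ vertices, hence $3K$ edges and $4K$ cell corners. Every cell has as many sides as corners, except that an unsplit hemisphere has one side and no corner. Therefore

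$$(\#\mathbf Z,\ \#\mathbf E,\ \#\mathbf V,\ \#\mathbf S,\ \#\mathbf M)=(K+2,\ 3K,\ 2K,\ 4K+U,\ K).$$

The total lengths of the maximal segments, the edges and the sides are, respectively,

$$\Lambda,\qquad \Lambda+2\pi\mathbf 1\{K>0\},\qquad 2\Lambda+4\pi.$$

Taking expectations with (5) and (6) proves (a). Division gives (b).

### Adjacencies

A vertex lies in three cells, three edges and $2+2+1=5$ sides. An edge lies in two cells and two sides, and it properly contains no side. Hence

$$I_{\mathbf{VZ}}=I_{\mathbf{VE}}=I_{\mathbf{EZ}}=I_{\mathbf{ES}}=6K,\qquad I_{\mathbf{VS}}=10K,$$

with expectations $6q$ and $10q$.

The equator carries $B$ vertices and $B$ edges. It carries $B+U$ sides, since a split hemisphere contributes one for each endpoint that its maximal segments have on $A$, and an unsplit hemisphere contributes one.

A vertex lies on one maximal segment if it is on $A$, and on two otherwise. The maximal segments lie on distinct circles, all different from $A$. So an edge or side is adjacent to no maximal segment if it lies in $A$, and to exactly one otherwise. Hence

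$$I_{\mathbf{EM}}=3K-B,\qquad I_{\mathbf{VM}}=I_{\mathbf{SM}}=4K-B,$$

with expectations $t(3t+2)$ and $4t(t+1)$.

Finally, $I_{\mathbf{XX}}=\#\mathbf X$ for $\mathbf X\ne\mathbf S$. Dividing each $\mathbb EI_{\mathbf{XY}}$ by $\lambda_{\mathbf X}$ and by $\lambda_{\mathbf Y}$ gives all twenty entries of (c). This completes the proof of the theorem. ∎

**Remark.** Rotation invariance was used only to identify the law of $x_j(g)$ in Section 4. The same proof therefore gives (a)–(d) for every probability measure $\tau$ on $G$ under which each fixed point is almost surely avoided. These are the *regular* measures of [2]. It also gives (e), with the law of $x_j(g)$ in place of the uniform law.

## References

[1] C. Deuß, J. Hörrmann and C. Thäle, *A random cell splitting scheme on the sphere*, Stochastic Process. Appl. 127 (2017); arXiv:1511.04232.

[2] D. Hug and C. Thäle, *Splitting tessellations in spherical spaces*, Electron. J. Probab. 24 (2019); arXiv:1804.08740.

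[3] D. Hug and C. Thäle, *Lengths and incidences in Poisson hypersphere and spherical splitting tessellations*, arXiv:2609.07725 (2026).

[4] W. Nagel and V. Weiß, *Crack STIT tessellations: characterization of stationary random tessellations stable with respect to iteration*, Adv. in Appl. Probab. 37 (2005), 859–883.

[5] J. Mecke, W. Nagel and V. Weiß, *A global construction of homogeneous random planar tessellations that are stable under iteration*, Stochastics 80 (2008), 51–67.

[6] S. Martínez and W. Nagel, *Regenerative processes for Poisson zero polytopes*, arXiv:1708.08592 (2017).

[7] T. Schreiber and C. Thäle, *Geometry of iteration stable tessellations: connection with Poisson hyperplanes*, Bernoulli 19 (2013), 1637–1654.

[8] G. Last and M. Penrose, *Lectures on the Poisson Process*, Cambridge University Press, 2017.

[9] O. Kallenberg, *Foundations of Modern Probability*, 2nd ed., Springer, 2002.
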